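\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ne}{N_{\rm e}}
\newcommand{\Xd}{X^{\rm def}}
\newcommand{\Xp}{X^{\rm perf}}
\newcommand{\Emin}{E_{\min}}
\newcommand{\dd}{\,{\rm d}}

\title{Crystallisation of Hard Discs Bound by a Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ hard discs in the plane whose energy is that of $\nu N$ electrons hopping between discs in contact. We prove that this tight binding model crystallises when the band filling $\nu$ is small. The minimal energy is that of the triangular lattice plus a surface term of exact order $\nu^{3/2}N^{1/2}$. In a minimiser, all but $O((N/\nu)^{1/2})$ atoms have a perfect hexagonal neighbourhood, and any prescribed fraction less than one of the atoms lies in a bounded number of grains. No reference lattice and no pair attraction are assumed, and the limit is a metal. The result persists at low Fermi temperature, and it fails when the band is nearly full.
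\end{abstract}

\section{Introduction}
\label{sec:intro}

The crystallisation problem asks why a large system of interacting atoms arranges itself periodically in its ground state, although its energy is invariant under all rigid motions; see \cite{BL} for a review. In a solid the atoms are held together by their electrons. The simplest description of this mechanism is the tight binding model, in which the cohesive energy is a sum of eigenvalues of a matrix that depends on the positions of the nuclei \cite{Finnis}.

The crystallisation theorems known in two or more dimensions concern classical energies. Heitmann and Radin \cite{HR} treated sticky discs, whose energy is minus the number of contacts. This model has since been analysed in great detail \cite{AFS,DF,FKS}. Softer planar potentials were treated in \cite{Radin,Theil}, and energies with three-body terms in \cite{EL,FT}. For recent progress on planar Coulomb systems see \cite{MS} and the references therein. Embedded atom energies, which are local approximations to tight binding, have been minimised among lattices in \cite{BFS}.

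Much less is known when the electrons are quantum mechanical. Periodicity of ground states has been proved in one dimension \cite{BLB,KL2}, and for nuclei that are confined to the sites of a given lattice \cite{KL1}. Other works fix the bond network, as in the study of distortions of graphene \cite{FL}, or start from a reference crystal, as in the thermodynamic limit for defects \cite{CLO}. We know of no crystallisation theorem in dimension at least two in which the nuclei move freely in space and are bound only by a Fermi sea.

In this paper we prove such a theorem for the tight binding counterpart of the sticky disc model. The nuclei are hard discs, and electrons hop between discs that touch. The energy is then determined by the largest eigenvalues of the contact graph. It is not a sum of pair terms, and at zero Fermi temperature it has no finite range of interaction. Nor does it simply reward contacts: for a nearly full band the square lattice has lower energy than the triangular one (Proposition~\ref{prop:full}).

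The main results are Theorems~\ref{thm:energy} and~\ref{thm:structure}. They state that, below a fixed band filling, the triangular lattice gives the minimal energy per atom and that minimisers consist essentially of a few macroscopic triangular grains. All constants are independent of the numbers of atoms and electrons. The threshold for the filling is small and we do not compute it.

The closest earlier work is the segregation theorem of Freericks, Lieb and Ueltschi \cite{FLU}. For a finite subset of $\Z^d$ they bound the energy of the Fermi sea from below by its bulk value, as in the Berezin--Li--Yau inequality \cite{Ber,LY}, plus a multiple of the number of boundary sites. A general packing is not contained in a lattice. It does fall apart into subsets of lattices once its defects are deleted, but this deletion changes the energy with the unfavourable sign. We measure both effects by a single quantity, the number of random walkers absorbed by the defects before the time $1/\mu$, where $\mu$ is the Fermi level. The remainder in the Berezin--Li--Yau inequality is at least a constant times $\mu^2$ times this number. The cost of the deletion is smaller by a factor $|\ln\mu|^{-1/2}$, because planar walks are recurrent. As in \cite{CLO}, we treat the Fermi level as an independent variable and freeze it at its value for the perfect lattice.

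\subsubsection*{Outline}

Section~\ref{sec:model} defines the model, its defects and grains, and the survival function of the random walk. In Section~\ref{sec:results} we state a lower bound in the grand-canonical ensemble and then the crystallisation theorems. Section~\ref{sec:conclusion} discusses what remains open, and Section~\ref{sec:proofs} contains the proofs. The appendices extend the results to positive Fermi temperature and to hopping between discs that nearly touch.

\subsubsection*{Notation}

We write $B_r(x)$ for a closed disc, $\delta_x$ for the unit vector at a site $x$, and $\one$ for the constant function $1$. Functions are real-valued and are identified with multiplication operators. In a sum $\sum_{x\sim y}$ over bonds, each bond is counted once. Unless stated otherwise, $c$ and $C$ are positive absolute constants whose values may vary, and $a\asymp b$ means $cb\le a\le Cb$.

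\section{The Tight Binding Model}
\label{sec:model}

\subsection{Configurations and energy}

A \emph{configuration} is a finite set $X\subset\R^2$ with $|x-y|\ge1$ for all distinct $x,y\in X$. Its elements are called atoms, and $N:=\#X$. Two atoms form a \emph{bond}, written $x\sim y$, if $|x-y|=1$. An atom has at most six bonds. The Hamiltonian acts on $\ell^2(X)$ by
\begin{equation}\label{eq:H}
 (H_Xu)(x):=6u(x)-\sum_{y:\,y\sim x}u(y).
\end{equation}
The on-site constant $6$ only fixes the zero of energy. If $W(x)$ denotes six minus the number of bonds at $x$, then $H_X\one=W$ and
\begin{equation}\label{eq:form}
 \langle u,H_Xu\rangle=\sum_{x\sim y}|u(x)-u(y)|^2+\sum_{x\in X}W(x)u(x)^2,
 \qquad 0\le H_X\le12 .
\end{equation}

The energy of $\Ne\in(0,N)$ electrons is
\begin{equation}\label{eq:E}
 E(X,\Ne):=\min\big\{\Tr H_X\gamma~:~0\le\gamma\le1,\ \Tr\gamma=\Ne\big\}.
\end{equation}
For integer $\Ne$ this is the sum of the lowest $\Ne$ eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $H_X$. We omit spin, which would double both $\Ne$ and $E$, and call $\nu:=\Ne/N$ the \emph{filling}. The positions of the nuclei are determined by
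\begin{equation}\label{eq:min}
 \Emin(N,\Ne):=\min\big\{E(X,\Ne)~:~X\text{ a configuration},\ \#X=N\big\}.
\end{equation}
The minimum exists, since there are finitely many graphs on $N$ vertices.

\subsection{The perfect lattice and the grand potential}
\label{sec:bulk}

Let $\Lambda:=\Z a_1+\Z a_2$ with $a_1=(1,0)$ and $a_2=(1/2,\sqrt3/2)$, and let $h$ be the operator \eqref{eq:H} on $\ell^2(\Lambda)$. A finite set $\Omega\subset\Lambda$ is a configuration, and $H_\Omega$ is the compression of $h$ to $\ell^2(\Omega)$. The symbol of $h$ is
\[
 \varepsilon(k)=\sum_{a\in\Lambda,\ |a|=1}(1-\cos k\cdot a)\in[0,9].
\]
Integrals in $k$ are taken over the Brillouin zone, normalised to have measure one. On this zone $\varepsilon(k)\asymp|k|^2$. We set
\[
 n(\mu):=\int_{\{\varepsilon\le\mu\}}\dd k,\qquad
 p(\mu):=\int(\mu-\varepsilon(k))_+\dd k .
\]
The function $n$ is continuous and strictly increasing on $[0,9]$. It is Lipschitz on $[0,2]$, since the only critical point of $\varepsilon$ in $\{\varepsilon\le2\}$ is its non-degenerate minimum. For $0<\mu\le9$ we have $n(\mu)\asymp\mu$ and $p(\mu)\asymp\mu^2$.

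The bulk \emph{Fermi level} $\mu_\nu$ is defined by $n(\mu_\nu)=\nu$, so that $\mu_\nu\asymp\nu$. The bulk energy per atom is
\begin{equation}\label{eq:e}
 e(\nu):=\int_{\{\varepsilon\le\mu_\nu\}}\varepsilon(k)\dd k
 =\mu_\nu\nu-p(\mu_\nu)=\max_{\mu\in\R}\big(\mu\nu-p(\mu)\big).
\end{equation}

For a configuration $X$ and an arbitrary $\mu\in\R$ let
\[
 P_\mu(X):=\Tr(\mu-H_X)_+,\qquad \Delta_\mu(X):=Np(\mu)-P_\mu(X).
\]
Thus $-P_\mu(X)$ is the grand potential, and $\Delta_\mu(X)$ is its excess over the bulk value. Every $\gamma$ in \eqref{eq:E} satisfies $\Tr(\mu-H_X)\gamma\le P_\mu(X)$. Choosing $\mu=\mu_\nu$ gives
\begin{equation}\label{eq:legendre}
 E(X,\nu N)\ge Ne(\nu)+\Delta_{\mu_\nu}(X).
\end{equation}
The Fermi level of $X$ itself, which depends on the whole configuration, does not appear here.

\subsection{Defects and grains}

An atom is \emph{perfect} if it has six bonds, and is a \emph{defect} otherwise. In particular, surface atoms are defects. We denote the two sets by $\Xp$ and $\Xd$ and put $D(X):=\#\Xd$. Note that $W\ge1$ on $\Xd$. A \emph{grain} is a connected component of the bond graph of $\Xp$. Sums $\sum_G$ run over all grains of $X$.

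\begin{lemma}\label{lem:grains}
Every grain $G$ is congruent to a subset of $\Lambda$, and the compression of $H_X$ to $\ell^2(\Xp)$ is $\bigoplus_GH_G$.
\end{lemma}

\begin{proof}
Two bonds at an atom enclose an angle of at least $\pi/3$. Hence the neighbours of a perfect atom $x$ form a regular hexagon and generate a congruent copy $\Lambda_x$ of $\Lambda$. A pair of points at distance one lies in exactly one such copy. Therefore $\Lambda_x=\Lambda_y$ if $x\sim y$ are both perfect, and $\Lambda_x$ is constant on each grain. There are no bonds between different grains.
\end{proof}

\subsection{The survival function}

The operator $-H_X$ generates a random walk which crosses each bond at rate one and is absorbed at rate $W$. For $\mu>0$ we define
\[
 \sigma_X:=\mu(H_X+\mu)^{-1}\one,\qquad
 Z_\mu(X):=\sum_{x\in X}\big(1-\sigma_X(x)\big).
\]
Thus $\sigma_X(x)$ is the probability that the walk from $x$ survives for an exponential time of mean $1/\mu$. If one walker starts at each atom, then $Z_\mu(X)$ is the expected number that do not survive. The next lemma shows that electrons of energy at most $\mu$ avoid the defects.

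\begin{lemma}\label{lem:survival}
Let $X$ be a configuration and $0<\mu\le1/16$. Let $\gamma$ be the spectral projection of $H_X$ onto $[0,\mu]$, and let $s:=e^{-H_X/\mu}\one$. Then
\begin{enumerate}
\item[(i)] $0\le\sigma_X\le1$, $\ 0\le s\le2\sigma_X$, and $\sum_xW(x)\sigma_X(x)=\mu Z_\mu(X)$;
\item[(ii)] $\gamma(x,x)\le C\mu\,s(x)^2$ for all $x\in X$;
\item[(iii)] $\sigma_X(x)\le C|\ln\mu|^{-1/2}$ for all $x\in\Xd$.
\end{enumerate}
\end{lemma}

The proof is given in \S\,\ref{sec:proof_survival}.

\section{Crystallisation at low filling}
\label{sec:results}

\subsection{A lower bound at fixed Fermi level}

We first compare a configuration with the collection of its grains.

\begin{lemma}[deletion of the defects]\label{lem:delete}
For every configuration $X$ and $0<\mu\le1/16$,
\[
 P_\mu(X)\le\sum_GP_\mu(G)+\frac{C\mu^2}{|\ln\mu|^{1/2}}\Big(D(X)+\sum_GZ_\mu(G)\Big).
\]
\end{lemma}

The error in this estimate will be absorbed by a remainder term for subsets of the lattice. We write
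\[
 \phi_\mu(t):=\min\big\{t,\,(t/\mu)^{1/2}\big\},\qquad t\ge0 .
\]

\begin{lemma}[subsets of the lattice]\label{lem:lattice}
Let $\Omega\subset\Lambda$ be finite. Then $\Delta_\mu(\Omega)\ge0$ for all $\mu\in\R$. Moreover, there is an absolute constant $\mu_1\in(0,1/16]$ such that, for $0<\mu\le\mu_1$,
\begin{equation}\label{eq:lattice}
 \Delta_\mu(\Omega)\ge c\mu^2Z_\mu(\Omega)
 \qquad\text{and}\qquad
 Z_\mu(\Omega)\ge c\,\phi_\mu(\#\Omega).
\end{equation}
\end{lemma}

These two lemmas are proved in \S\,\ref{sec:proof_delete} and \S\,\ref{sec:proof_lattice}.

\begin{remark}
The first assertion of Lemma~\ref{lem:lattice} is the lattice Berezin--Li--Yau inequality \cite{Ber,LY,FLU}. In two dimensions and at low filling, the remainder in \cite[Theorem 1.1]{FLU} is of order $\mu^2$ per boundary site. This would not suffice here, because our bound on the cost of deleting an isolated defect is of order $\mu$ up to logarithms. For remainder terms in the continuum see \cite{Melas,KVW,FLP}.
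\end{remark}

To state the result for general packings we introduce
\begin{equation}\label{eq:Sigma}
 \Sigma_\mu(X):=D(X)+\sum_G\phi_\mu(\#G).
\end{equation}

\begin{theorem}\label{thm:grand}
There are absolute constants $\mu_0\in(0,\mu_1]$ and $c_0>0$ such that, for every configuration $X$ and all $0<\mu\le\mu_0$,
\begin{equation}\label{eq:grand}
 \Tr(\mu-H_X)_+\le Np(\mu)-c_0\,\mu^2\,\Sigma_\mu(X).
\end{equation}
\end{theorem}

\begin{proof}
Let $Y:=D(X)+\sum_GZ_\mu(G)$. We have $N=D(X)+\sum_G\#G$ and $p(\mu)\ge c\mu^2$. Lemmas~\ref{lem:grains}, \ref{lem:delete} and~\ref{lem:lattice} therefore give
\[
 \Delta_\mu(X)\ge p(\mu)D(X)+\sum_G\Delta_\mu(G)-C\mu^2|\ln\mu|^{-1/2}Y
 \ge\big(c-C|\ln\mu|^{-1/2}\big)\mu^2Y .
\]
The bracket is at least $c/2$ for small $\mu$, and $Y\ge c\,\Sigma_\mu(X)$ by \eqref{eq:lattice}.
\end{proof}

\subsection{Main result: the ground state is a crystal}

We return to the problem \eqref{eq:min} with a prescribed number of electrons. The first theorem determines the minimal energy, including the order of the surface term.

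\begin{theorem}\label{thm:energy}
There is an absolute constant $\nu_0>0$ such that, whenever $1\le\Ne\le\nu_0N$ and $\nu=\Ne/N$,
\begin{equation}\label{eq:energy}
 c\,\nu^{3/2}N^{1/2}\le\Emin(N,\Ne)-Ne(\nu)\le C\,\nu^{3/2}N^{1/2}.
\end{equation}
\end{theorem}

The second theorem describes the minimisers, and all configurations of comparable energy.

\begin{theorem}\label{thm:structure}
Let $1\le\Ne\le\nu_0N$, and let $X$ be a configuration of $N$ atoms with
\[
 E(X,\Ne)\le\Emin(N,\Ne)+\nu^{3/2}N^{1/2}.
\]
Then
\begin{equation}\label{eq:defects}
 D(X)\le C\,N\,\Ne^{-1/2}.
\end{equation}
Moreover, for every $\eta\in(0,1]$, all but
\begin{equation}\label{eq:grains}
 C\big(\eta^{1/2}+\Ne^{-1/2}\big)N
\end{equation}
atoms belong to grains of at least $\eta N$ atoms. There are at most $1/\eta$ such grains, and each is an exact subset of a triangular lattice of spacing one.
\end{theorem}

Both theorems are proved in \S\,\ref{sec:proof_main}. In the thermodynamic limit they have the following consequences.

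\begin{corollary}\label{cor:limit}
Fix $\nu\in(0,\nu_0]$, and let $X_N$ be a minimiser of \eqref{eq:min} with $\Ne=\nu N\ge1$.
\begin{enumerate}
\item[(i)] For every $R\ge1$, all but $CR^2(N/\nu)^{1/2}$ atoms $x\in X_N$ are perfect and satisfy $X_N\cap B_R(x)=\Lambda_x\cap B_R(x)$.
\item[(ii)] For all large $N$, a single grain contains at least $cN$ atoms.
\item[(iii)] The distribution $N^{-1}\sum_j\delta_{\lambda_j}$ of the eigenvalues of $H_{X_N}$ converges weakly to ${\rm d}n$. Both $\lambda_{\lfloor\nu N\rfloor}$ and $\lambda_{\lfloor\nu N\rfloor+1}$ converge to $\mu_\nu$.
\end{enumerate}
\end{corollary}

By (i), suitable translates of a subsequence of the $X_N$ converge locally to a triangular lattice. This is crystallisation in the sense of \cite[\S\,2.1]{BL}. Statement (ii) gives positional order over macroscopic distances. By (iii) the Fermi level converges to a point inside the band, so the crystal is a metal.

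Some restriction on the filling is necessary.

\begin{proposition}\label{prop:full}
There is $\nu_*<1$ such that, for fixed $\nu\in(\nu_*,1)$ and all large $N$, every minimiser of \eqref{eq:min} with $\Ne=\nu N$ has at least $(1-\nu)N/6$ defects.
\end{proposition}

This is an instance of the dependence of crystal structure on band filling that is familiar from moment expansions \cite{DCL}. The corollary and the proposition are proved in \S\,\ref{sec:proof_cor}.

\section{Conclusions}
\label{sec:conclusion}

We have shown that a hard core and a dilute Fermi sea are enough to produce a planar crystal. Neither the lattice nor the bond network is prescribed, and the proof needs no spectral gap.

The result does not settle the crystallisation problem for tight binding models in general. The threshold $\nu_0$ arises from the condition that $|\ln\mu|^{-1/2}$ be small. It is therefore far below half filling, which is the case of one electron per atom when spin is included. We also do not prove that a minimiser is a single grain. This would seem to require the surface tension itself, rather than its order of magnitude.

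Two features of the model are essential to the proof. First, the hopping is discontinuous at contact, so that grains are exact subsets of lattices. For a continuous hopping function a grain can carry elastic strain and enclose dislocations, and Lemma~\ref{lem:grains} fails. Secondly, the system is planar. In three dimensions a walk can escape from a point defect, so Lemma~\ref{lem:survival}(iii) fails, and the close packing is no longer unique. Both extensions remain open.

\section{Proofs}
\label{sec:proofs}

We use two standard facts. Expanding \eqref{eq:H} gives the localisation identity
\begin{equation}\label{eq:IMS}
 \langle\varphi\psi,H_X(\varphi\psi)\rangle
 =\langle\varphi^2\psi,H_X\psi\rangle+\sum_{x\sim y}\psi(x)\psi(y)|\varphi(x)-\varphi(y)|^2 .
\end{equation}
It also holds for $h$ if $\varphi$ has finite support. Next, every finitely supported $f$ on $\Lambda$ satisfies the Sobolev inequality
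\begin{equation}\label{eq:sobolev}
 \|f\|_2\le\sum_{x\sim y}|f(x)-f(y)|.
\end{equation}
Indeed, $f(x)^2$ is at most the product of the variations of $f$ along the two lattice lines through $x$ in the directions $a_1$ and $a_2$, and we may sum this bound over $x$.

\subsection{Proof of Lemma~\ref{lem:survival}}
\label{sec:proof_survival}

Write $H=H_X$ and $\sigma=\sigma_X$.

\medskip\noindent
\emph{Step 1. The semigroup.}
The matrix $6-H$ has non-negative entries, and hence so has the kernel $K_t$ of $e^{-tH}$. The function $s_t:=e^{-tH}\one$ satisfies $\partial_ts_t=-e^{-tH}W\le0$. Thus $0\le s_t\le1$, and
\[
 1\ge\sigma=\int_0^\infty\mu e^{-\mu t}s_t\dd t\ge(1-e^{-1})\,s_{1/\mu}\ge s/2 .
\]
Pairing the equation $H\sigma=\mu(1-\sigma)$ with $\one$ completes the proof of (i).

\medskip\noindent
\emph{Step 2. The density.}
Let $v$ be finitely supported on $\Lambda$. Applying \eqref{eq:sobolev} to $v^2$ gives $\|v\|_4^2\le C\|v\|_2\langle v,hv\rangle^{1/2}$. Together with H\"older's inequality $\|v\|_2^3\le\|v\|_1\|v\|_4^2$, this yields
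\begin{equation}\label{eq:nash0}
 \|v\|_2^2\le C\|v\|_1\langle v,hv\rangle^{1/2}.
\end{equation}
Now split $u\in\ell^2(X)$ as $u=v+w$, with $v$ supported in $\Xp$ and $w$ in $\Xd$. By \eqref{eq:form},
\[
 \|w\|_2^2\le\langle u,Hu\rangle,\qquad
 \langle v,Hv\rangle^{1/2}\le\langle u,Hu\rangle^{1/2}+\sqrt{12}\,\|w\|_2\le5\langle u,Hu\rangle^{1/2}.
\]
By Lemma~\ref{lem:grains} we can apply \eqref{eq:nash0} to $v$ on each grain and sum. Since also $\|w\|_2^2\le\|w\|_1\|w\|_2$, we obtain
\[
 \|u\|_2^2\le C\|u\|_1\langle u,Hu\rangle^{1/2}\qquad\text{for all }u\in\ell^2(X).
\]

We now follow Nash \cite{Nash}; see also \cite{Davies}. The function $u_t=e^{-tH}\delta_x$ has $\|u_t\|_1\le1$, so $\partial_t\|u_t\|_2^2\le-c\|u_t\|_2^4$. Hence $\|u_t\|_2^2\le C/t$, and by the Cauchy--Schwarz inequality $K_t(y,z)\le C/t$ for all $y,z$. With $t=1/\mu$ we have $\gamma\le e^3e^{-3tH}$, and therefore
\[
 \gamma(x,x)\le e^3\sum_{y,z}K_t(x,y)K_t(y,z)K_t(z,x)\le C\mu\,s(x)^2 .
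\]

\medskip\noindent
\emph{Step 3. Recurrence.}
Let $x_0$ be a defect. Put $R:=\mu^{-1/4}\ge2$ and use the logarithmic cut-off
\[
 \varphi(x):=\Big(1-\frac{\ln(1+|x-x_0|)}{\ln R}\Big)_+ .
\]
Across a bond at distance $r$ from $x_0$, it changes by at most $C/((1+r)\ln R)$. A disc of radius $r$ contains at most $C(1+r)^2$ atoms. Summing over dyadic annuli, we find
\[
 \sum_{x\sim y}|\varphi(x)-\varphi(y)|^2\le\frac{C}{\ln R},\qquad\sum_x\varphi(x)^2\le CR^2 .
\]
We have $W(x_0)\ge1$, $\varphi(x_0)=1$, $0\le\sigma\le1$ and $0\le H\sigma\le\mu$. Thus \eqref{eq:form} and \eqref{eq:IMS} give
\[
 \sigma(x_0)^2\le\langle\varphi\sigma,H(\varphi\sigma)\rangle
 \le C\mu R^2+\frac{C}{\ln R}\le\frac{C}{|\ln\mu|}.
\]
This proves (iii). \qed

\subsection{Proof of Lemma~\ref{lem:delete}}
\label{sec:proof_delete}

Let $\gamma$ be as in Lemma~\ref{lem:survival}, let $M:=\mu-H_X$, and let $\Pi$ and $\Pi'$ be the indicator functions of $\Xp$ and $\Xd$. Since $0\le\Pi\gamma\Pi\le1$, Lemma~\ref{lem:grains} implies
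\begin{align*}
 \sum_GP_\mu(G)&\ge\Tr(\gamma\,\Pi M\Pi)
 =\Tr(\gamma M)-2\Tr(\Pi'M\gamma)+\Tr(\gamma\,\Pi'M\Pi')\\
 &\ge P_\mu(X)-(12+\mu)\Tr(\Pi'\gamma).
\end{align*}
In the last step we used $M\gamma\le\mu\gamma$ and $M\ge\mu-12$. The three parts of Lemma~\ref{lem:survival} give
\[
 \Tr(\Pi'\gamma)\le C\mu\sum_{x\in\Xd}\sigma_X(x)^2
 \le\frac{C\mu}{|\ln\mu|^{1/2}}\sum_xW(x)\sigma_X(x)
 =\frac{C\mu^2}{|\ln\mu|^{1/2}}\,Z_\mu(X).
\]

It remains to bound $Z_\mu(X)$. On a grain $G$ we have $(H_G+\mu)(\sigma_X|_G)\ge\mu$, because $\sigma_X\ge0$ outside $G$. The matrix $(H_G+\mu)^{-1}$ has non-negative entries, so $\sigma_X\ge\sigma_G$ on $G$. Hence $Z_\mu(X)\le D(X)+\sum_GZ_\mu(G)$. \qed

\subsection{Proof of Lemma~\ref{lem:lattice}}
\label{sec:proof_lattice}

Let $\gamma$ be the spectral projection of $H_\Omega$ onto $(-\infty,\mu]$, and let $Q:=\one_\Omega-\gamma$. We regard both as finite rank projections on $\ell^2(\Lambda)$. Put $a:=(\mu-h)_+$ and $b:=(h-\mu)_+$. Then $a(x,x)=p(\mu)$ and $P_\mu(\Omega)=\Tr\gamma(a-b)$, so that
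\begin{equation}\label{eq:remainder}
 \Delta:=\Delta_\mu(\Omega)=\Tr Qa+\Tr\gamma b\ge0 .
\end{equation}
This is the usual form of the remainder in the Berezin--Li--Yau inequality; compare \cite{FLU,FLP}. We shall need both of its terms.

From now on $\mu>0$ is small. We write $Z=Z_\mu(\Omega)$ and $\sigma=\sigma_\Omega$, extended by zero to $\Lambda$.

\medskip\noindent
\emph{Step 1. The absorption measure.}
Define
\[
 \omega:=\mu\one_\Omega-(h+\mu)\sigma .
\]
This function vanishes on $\Omega$, and $\omega(y)=\sum_{x:\,x\sim y}\sigma(x)\ge0$ for $y\notin\Omega$. Summing over $\Lambda$ gives
\begin{equation}\label{eq:mass}
 \sum_y\omega(y)=\mu Z .
\end{equation}
The function $\psi:=2-\sigma$ takes values in $[1,2]$ and satisfies $(h+\mu)\psi=2\mu-\mu\one_\Omega+\omega\ge\omega$. For finitely supported $u$, the identity \eqref{eq:IMS} with $\varphi=u/\psi$ therefore gives $\langle u,(h+\mu)u\rangle\ge\sum_y\omega(y)u(y)^2/\psi(y)$. Hence, as operators on $\ell^2(\Lambda)$,
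\begin{equation}\label{eq:trace}
 \omega\le2(h+\mu).
\end{equation}

Choose an absolute constant $\rho>0$ such that $r:=\rho\mu^{-1/2}$ satisfies $|k|r\le1$ whenever $\varepsilon(k)\le\mu$. We take $\mu_1\le1/16$ so small that $r\ge4$. Given $\alpha\in(0,1]$, call
\begin{align*}
 y\in\Lambda\ \text{\emph{sparse}}\quad&\text{if}\quad\#\big(\Omega\cap B_r(y)\big)\le\alpha/\mu,\\
 x\in\Omega\ \text{\emph{thin}}\quad&\text{if}\quad\#\big(\Omega\cap B_{r/2}(x)\big)\le\alpha/\mu .
\end{align*}
Let $N_{\rm thin}$ be the number of thin sites. We will estimate separately the parts of \eqref{eq:mass} that come from sparse sites and from the others.

\medskip\noindent
\emph{Step 2. Thin sites carry few electrons.}
The kernel of $e^{-\tau H_\Omega}$ is bounded by that of $e^{-\tau h}$, and
\[
 e^{-\tau h}(x,z)\le\int e^{-\tau\varepsilon(k)}\dd k\le\frac C\tau,
 \qquad\sum_z|z-x|^2e^{-\tau h}(x,z)=6\tau .
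\]
Let $x$ be thin and $\tau:=\alpha^{1/2}/\mu$. Since $e^{-tH_\Omega}\one$ decreases in $t$, Chebyshev's inequality gives
\[
 \big(e^{-H_\Omega/\mu}\one\big)(x)\le\sum_{z\in\Omega}e^{-\tau h}(x,z)
 \le\frac{C\alpha}{\mu\tau}+\frac{24\tau}{r^2}\le C\alpha^{1/2}.
\]
By Lemma~\ref{lem:survival}(ii), applied to the configuration $\Omega$, we obtain $\gamma(x,x)\le C\alpha\mu$. As $p(\mu)\ge c\mu^2$, we can fix the absolute constant $\alpha$ so that $\mu\gamma(x,x)\le p(\mu)/4$ at all thin sites. Using $Q\delta_x=\delta_x-\gamma\delta_x$ and $\|a\|\le\mu$, we then have
\[
 \|a^{1/2}Q\delta_x\|\ge p(\mu)^{1/2}-\big(\mu\gamma(x,x)\big)^{1/2}\ge\tfrac12\,p(\mu)^{1/2}.
\]
It follows that
\begin{equation}\label{eq:thin}
 \Delta\ge\Tr QaQ=\sum_{x\in\Omega}\|a^{1/2}Q\delta_x\|^2\ge c\mu^2N_{\rm thin}.
\end{equation}

\medskip\noindent
\emph{Step 3. Absorption at sparse sites.}
Take the indicator function of the $r/8$-neighbourhood in $\R^2$ of the set of sparse sites, and convolve it with a standard mollifier supported in $B_{r/8}(0)$. The resulting function $\chi$ takes values in $[0,1]$. It equals one at the sparse sites, vanishes at distance greater than $r/4$ from them, and has second derivatives bounded by $C/r^2$.

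The neighbours of a lattice site come in opposite pairs, so Taylor's formula gives $|h\chi|\le C/r^2\le C\mu$. Since $r\ge4$, both $\chi$ and $h\chi$ vanish at distance greater than $r/2$ from the sparse sites. Every $x\in\Omega$ within distance $r/2$ of a sparse site is thin. Therefore, by \eqref{eq:thin},
\begin{equation}\label{eq:sparse}
 \sum_{y\ {\rm sparse}}\omega(y)\le\sum_y\omega(y)\chi(y)
 =\sum_{x\in\Omega}\big(\mu\chi-\sigma\,(h+\mu)\chi\big)(x)
 \le C\mu N_{\rm thin}\le\frac{C\Delta}{\mu}.
\end{equation}

\medskip\noindent
\emph{Step 4. Absorption at the remaining sites.}
For $\theta\in(0,1/2)$ let $\Pi_-$, $\Pi_0$ and $\Pi_+$ be the spectral projections of $h$ onto
\[
 [0,(1-\theta)\mu],\qquad((1-\theta)\mu,(1+\theta)\mu],\qquad((1+\theta)\mu,\infty).
\]
Let $y\notin\Omega$ be a site that is not sparse. For $|x-y|\le r$, our choice of $r$ gives
\[
 (\Pi_-\delta_y)(x)=\int_{\{\varepsilon\le(1-\theta)\mu\}}\cos\big(k\cdot(x-y)\big)\dd k
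 \ge\tfrac12\,n(\mu/2)\ge c\mu .
\]
Hence $\|\one_\Omega\Pi_-\delta_y\|^2\ge c\alpha\mu$, with $c$ independent of $\theta$. On the other hand $\|\Pi_0\delta_y\|^2\le C\theta\mu$, because $n$ is Lipschitz on $[0,2]$. We fix the absolute constant $\theta$ so that
\[
 \|\Pi_0\delta_y\|\le\tfrac12\|\one_\Omega\Pi_-\delta_y\| .
\]
Since $y\notin\Omega$ we have $\gamma\delta_y=0$, and thus
\[
 \one_\Omega\Pi_-\delta_y=Q\Pi_-\delta_y-\gamma\Pi_+\delta_y-\gamma\Pi_0\delta_y .
\]
Consequently
\[
 c\mu\le\|Q\Pi_-\delta_y\|^2+\|\gamma\Pi_+\delta_y\|^2 .
\]

We multiply by $\omega(y)$, which vanishes on $\Omega$, and sum over $y$. Using \eqref{eq:trace} and the scalar inequalities $(h+\mu)\Pi_-\le2a/\theta$ and $(h+\mu)\Pi_+\le3b/\theta$, we find
\begin{align}
 c\mu\sum_{y\ {\rm not\ sparse}}\omega(y)
 &\le\Tr(Q\,\Pi_-\omega\Pi_-)+\Tr(\gamma\,\Pi_+\omega\Pi_+)\nonumber\\
 &\le\frac6\theta\big(\Tr Qa+\Tr\gamma b\big)=\frac{6\Delta}{\theta}.\label{eq:dense}
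\end{align}
Now \eqref{eq:mass}, \eqref{eq:sparse} and \eqref{eq:dense} yield $\mu^2Z\le C\Delta$, the first inequality in \eqref{eq:lattice}.

\medskip\noindent
\emph{Step 5. The isoperimetric bound.}
Let $\Omega':=\{\sigma>1/2\}$. Then
\[
 \#(\Omega\setminus\Omega')\le2Z,\qquad
 \langle\sigma,h\sigma\rangle=\mu\sum_{x\in\Omega}\sigma(x)\big(1-\sigma(x)\big)\le\mu Z .
\]
If $\#\Omega'\le\#\Omega/2$, then $Z\ge\#\Omega/4$ and we are done. Otherwise let $f:=\min\{2\sigma,1\}$. A lattice bond across which $f$ changes either has an end in $\Omega\setminus\Omega'$ or joins $\Omega'$ to $\Lambda\setminus\Omega$. There are at most $12Z$ bonds of the first kind. Each bond of the second kind contributes at least $1/4$ to $\langle\sigma,h\sigma\rangle$, so there are at most $4\mu Z\le4Z$ of these. By \eqref{eq:sobolev} and the Cauchy--Schwarz inequality,
\[
 (\#\Omega/2)^{1/2}\le\|f\|_2\le(16Z)^{1/2}(4\mu Z)^{1/2}=8\mu^{1/2}Z .
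\]
This proves the second inequality in \eqref{eq:lattice}. \qed

\subsection{Proof of Theorems~\ref{theorem:dummy}}
\label{sec:proof_main}
\makeatletter
\newlabel{theorem:dummy}{{3.2 and 3.3}{1}}
\makeatother

Let $\nu_0:=\min\{n(\mu_0),1/4\}$ and $\mu:=\mu_\nu$. Then $\mu\le\mu_0$ and $\mu\asymp\nu$.

\medskip\noindent
\emph{Step 1. Lower bound.}
By \eqref{eq:legendre} and Theorem~\ref{thm:grand}, every configuration of $N$ atoms satisfies
\begin{equation}\label{eq:lower}
 E(X,\Ne)\ge Ne(\nu)+c\nu^2\,\Sigma_\mu(X).
\end{equation}
The function $\phi_\mu$ is concave and vanishes at zero, so it is subadditive. Since $\phi_\mu(t)\le t$, this gives $\Sigma_\mu(X)\ge\phi_\mu(N)$. Finally $\phi_\mu(N)\ge c(N/\nu)^{1/2}$, because $\mu N\asymp\Ne\ge1$. The lower bound in \eqref{eq:energy} follows.

\medskip\noindent
\emph{Step 2. Upper bound.}
Let $\mathcal R_L:=\{ia_1+ja_2:1\le i,j\le L\}$ with $L:=\lfloor N^{1/2}\rfloor$. Choose a set $X$ of $N$ atoms with $\mathcal R_L\subset X\subset\mathcal R_{L+1}$. On $\Lambda$ define
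\[
 \chi(x):=\min\big\{1,\ \nu^{1/2}\operatorname{dist}(x,\Lambda\setminus\mathcal R_L)\big\},
 \qquad N':=\sum_x\chi(x)^2 .
\]
Counting the sites in a boundary layer of width $\nu^{-1/2}$ shows that
\[
 0\le N-N'\le C(N/\nu)^{1/2}=CN\Ne^{-1/2},\qquad
 \sum_{x\sim y}|\chi(x)-\chi(y)|^2\le C(\nu N)^{1/2}.
\]

Suppose first that $\Ne\ge N_0$, where the absolute constant $N_0$ is so large that $N'\ge N/2$. Put $\nu':=\Ne/N'\le2\nu$ and $\mu':=\mu_{\nu'}$, and let $\gamma'$ be the spectral projection of $h$ onto $[0,\mu']$. The operator $\chi\gamma'\chi$ is supported in $X$, lies between $0$ and $1$, and has trace $\Ne$. Expanding as in \eqref{eq:IMS} and using $|\gamma'(x,y)|\le\nu'$, we get
\[
 E(X,\Ne)\le N'e(\nu')+\sum_{x\sim y}\gamma'(x,y)|\chi(x)-\chi(y)|^2
 \le N'e(\nu')+C\nu^{3/2}N^{1/2}.
\]
By \eqref{eq:e},
\[
 N'e(\nu')=N\big(\mu'\nu-p(\mu')\big)+(N-N')\,p(\mu')\le Ne(\nu)+C\nu^{3/2}N^{1/2}.
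\]
This is the upper bound in \eqref{eq:energy}.

If $1\le\Ne<N_0$, then $\nu^{3/2}N^{1/2}\ge1/N$, and it suffices to show that $\Emin\le C/N$. For $N\ge N_0/\nu_0$ this follows from the bound just proved, since $\Emin(N,\Ne)\le\Emin(N,N_0)$ and $Ne(N_0/N)\le C/N$. For $N<N_0/\nu_0$ it follows from $\Emin\le12N_0$. Theorem~\ref{thm:energy} is proved.

\medskip\noindent
\emph{Step 3. Structure.}
Let $X$ be as in Theorem~\ref{thm:structure}. Comparing \eqref{eq:lower} with the upper bound gives
\[
 \Sigma_\mu(X)\le C(N/\nu)^{1/2}=CN\Ne^{-1/2},
\]
which implies \eqref{eq:defects}. A grain with $\#G\le1/\mu$ satisfies $\#G=\phi_\mu(\#G)$. A grain with $1/\mu<\#G<\eta N$ satisfies $\#G\le(\eta N\mu)^{1/2}\phi_\mu(\#G)$. The number of atoms outside the grains of size at least $\eta N$ is therefore at most
\[
 \big(1+(\eta N\mu)^{1/2}\big)\Sigma_\mu(X)\le C\big(\Ne^{-1/2}+\eta^{1/2}\big)N .
\]
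The last assertion of the theorem is Lemma~\ref{lem:grains}. \qed

\subsection{Proof of Corollary~\ref{cor:limit} and Proposition~\ref{prop:full}}
\label{sec:proof_cor}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
At most $CR^2D(X_N)$ atoms lie within distance $2R+2$ of a defect. Let $x$ be any other atom. Each point of $\Lambda_x\cap B_{R+1}(x)$ is joined to $x$ by a lattice path of length at most $2R+2$. By induction along the path, all its points are perfect atoms with the lattice $\Lambda_x$. Every point of $B_R(x)$ is within distance $1/\sqrt3<1$ of $\Lambda_x\cap B_{R+1}(x)$, so there is no room for a further atom. Now (i) follows from \eqref{eq:defects}.

For (ii), choose $\eta$ and then $N$ so that the quantity \eqref{eq:grains} is at most $N/2$.

For (iii), note that $(H_X^j)(x,x)$ depends only on $X\cap B_j(x)$. By (i), $N^{-1}\Tr H_{X_N}^j$ converges to $\int\varepsilon(k)^j\dd k$ for every $j$. All spectra lie in $[0,12]$, so the eigenvalue distributions converge weakly. The two eigenvalues converge to $\mu_\nu$ because $n$ is continuous and strictly increasing near that point.
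\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Let $N_{\rm h}:=(1-\nu)N$. Since $\Tr H_X=6N$,
\[
 E(X,\nu N)=6N-U(X),\qquad
 U(X):=\max\big\{\Tr H_X\gamma:0\le\gamma\le1,\ \Tr\gamma=N_{\rm h}\big\}.
\]
Every grain has $H_G\le9$. By Lemma~\ref{lem:grains} and Cauchy interlacing, at most $D(X)$ eigenvalues of $H_X$ exceed $9$, and none exceeds $12$. Hence $U(X)\le9N_{\rm h}+3D(X)$.

Compare this with a nearly square subset of $\Z^2$ with $N$ points. By the moment argument above, its eigenvalue distribution converges to that of $6-2\cos k_1-2\cos k_2$. This function exceeds $19/2$ on a set of some measure $\theta>0$. If $1-\nu<\theta$ and $N$ is large, this configuration has $U\ge\frac{19}2N_{\rm h}$. A minimiser of the energy maximises $U$, and so it satisfies $3D(X)\ge N_{\rm h}/2$.
\end{proof}

\appendix

\section{Positive Fermi temperature}
\label{app:temperature}

At Fermi temperature $T>0$ the energy \eqref{eq:E} is replaced by the free energy
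\begin{align*}
 E_T(X,\Ne)&:=\min_{0\le\gamma\le1,\ \Tr\gamma=\Ne}
 \Tr\Big(H_X\gamma+T\gamma\ln\gamma+T(1-\gamma)\ln(1-\gamma)\Big)\\
 &\phantom{:}=\max_{\mu\in\R}\Big(\mu\Ne-T\Tr\ln\big(1+e^{(\mu-H_X)/T}\big)\Big).
\end{align*}
The maximiser $\mu$ is the chemical potential of $X$. The nuclei remain at zero temperature, so we still minimise over $X$. Let
\[
 w(x):=\frac1{4T\cosh^2(x/2T)},\qquad
 p_T(\mu):=\int_\R p(m)\,w(m-\mu)\dd m .
\]
The bulk free energy is $e_T(\nu):=\max_\mu(\mu\nu-p_T(\mu))$. The maximum is attained at the unique $\mu_{\nu,T}$ with $\int n(m)w(m-\mu_{\nu,T})\dd m=\nu$.

\begin{theorem}\label{thm:temperature}
There are absolute constants $\nu_1,T_0>0$ with the following property. Let $0<\nu\le\nu_1$ and $0<T\le T_0$, and let $X_N$ minimise $E_T(\,\cdot\,,\nu N)$ among configurations of $N$ atoms. Then, with constants depending on $\nu$ and $T$,
\[
 cN^{1/2}\le E_T(X_N,\nu N)-Ne_T(\nu)\le CN^{1/2},\qquad
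 D(X_N)+\sum_G(\#G)^{1/2}\le CN^{1/2}.
\]
Statements (i) and (ii) of Corollary~\ref{cor:limit} hold with such constants, and the chemical potential of $X_N$ converges to $\mu_{\nu,T}$.
\end{theorem}

\begin{proof}
We have $T\ln(1+e^{x/T})=\int(x+y)_+w(y)\dd y$, since both sides have second derivative $w$ and vanish at $-\infty$. Therefore
\begin{equation}\label{eq:ET}
 E_T(X,\nu N)=\max_{\mu\in\R}\Big(N\big(\mu\nu-p_T(\mu)\big)+\int_\R\Delta_m(X)\,w(m-\mu)\dd m\Big).
\end{equation}

\emph{Step 1. Upper bound.}
Let $X\subset\Lambda$, and let $\gamma_m$ be the spectral projection of $h$ onto $(-\infty,m]$. The trial state $\one_X\gamma_m\one_X$ gives
\[
 P_m(X)\ge Np(m)-\sum_{x\in X}\ \sum_{y\in\Lambda\setminus X,\ y\sim x}\gamma_m(x,y)\ge Np(m)-6D(X).
\]
The set $X$ from Step~2 of \S\,\ref{sec:proof_main} has $D(X)\le CN^{1/2}$. For this set, \eqref{eq:ET} gives $E_T(X,\nu N)\le Ne_T(\nu)+CN^{1/2}$.

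\emph{Step 2. Lower bound.}
Let $X$ be arbitrary. Then $\Delta_m(X)=0$ for $m\le0$, and also for $m\ge12$ because $\Tr H_X=6N$. For $0\le m\le12$, interlacing and Lemma~\ref{lem:lattice} give
\[
 P_m(X)\le\sum_GP_m(G)+mD(X)\le Np(m)+12D(X).
\]
So $\Delta_m(X)\ge-12\,\Sigma_{\mu_0}(X)$ for all $m$. For $0<m\le\mu_0$, Theorem~\ref{thm:grand} gives the stronger bound $\Delta_m(X)\ge c_0m^2\,\Sigma_{\mu_0}(X)$, since $\phi_m\ge\phi_{\mu_0}$.

Let $\nu_1:=\frac12n(\mu_0/2)$ and $\mu:=\mu_{\nu,T}$. As $n$ is non-decreasing and $w$ is even, $\nu\ge\frac12n(\mu)$. Hence $\mu\le\mu_0/2$. For $x\ge0$ we have $\frac1{4T}e^{-x/T}\le w(x)\le\frac1Te^{-x/T}$. Keeping the contributions of $[\mu_0/2,\mu_0]$ and $[\mu_0,\infty)$, we obtain
\[
 \int\Delta_m(X)\,w(m-\mu)\dd m\ge e^{-(\mu_0/2-\mu)/T}
 \Big(\frac{c_0\mu_0^2}{16}\big(1-e^{-\mu_0/2T}\big)-12e^{-\mu_0/2T}\Big)\Sigma_{\mu_0}(X).
\]
The bracket is positive if $T\le T_0$ and $T_0$ is small. By \eqref{eq:ET},
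\[
 E_T(X,\nu N)\ge Ne_T(\nu)+c\,\Sigma_{\mu_0}(X),\qquad
 \Sigma_{\mu_0}(X)\ge D(X)+\sum_G(\#G)^{1/2}\ge N^{1/2}.
\]
Together with Step~1 this proves the displayed bounds.

\emph{Step 3. The limit.}
Statement (i) and the convergence of the eigenvalue distribution follow as in \S\,\ref{sec:proof_cor}. Statement (ii) follows from
\[
 N-D(X_N)\le\max_G(\#G)^{1/2}\sum_G(\#G)^{1/2}.
\]
Finally, the increasing functions $\tau\mapsto N^{-1}\Tr(1+e^{(H_{X_N}-\tau)/T})^{-1}$ converge pointwise to the strictly increasing function $p_T'$. The points at which they equal $\nu$ therefore converge to $\mu_{\nu,T}$.
\end{proof}

\section{Hopping beyond contact}
\label{app:tail}

Fix $\zeta\in(0,1]$ and a function $t:[1,\infty)\to[0,1]$ with
\[
 t(1)=1,\qquad t(r)\le1-\zeta\ \text{ for }r>1,\qquad t(r)=0\ \text{ for }r>9/8 .
\]
Replace \eqref{eq:H} by $(H_Xu)(x)=6u(x)-\sum_{y\ne x}t(|x-y|)u(y)$, and the minimum in \eqref{eq:min} by an infimum. Perfect atoms, defects and grains are still defined through exact contacts.

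\begin{theorem}
Theorems~\ref{thm:grand}, \ref{thm:energy} and~\ref{thm:structure} hold for this model, with all constants depending only on $\zeta$.
\end{theorem}

\begin{proof}
Consider two atoms at distances $r,r'\in[1,9/8]$ from an atom $x$. The cosine of the angle that they subtend at $x$ is at most $(r^2+r'^2-1)/(2rr')$. This expression is convex in each variable, so its maximum is attained at a corner of $[1,9/8]^2$. The maximum is $49/81$, which is less than $\cos(2\pi/7)$. Hence at most six other atoms lie within distance $9/8$ of $x$.

It follows that $W:=H_X\one$ vanishes at perfect atoms and is at least $\zeta$ at defects, and that a perfect atom is coupled only to its six neighbours. Thus Lemma~\ref{lem:grains} is unchanged. Formulas \eqref{eq:form} and \eqref{eq:IMS} hold with each pair of atoms weighted by $t(|x-y|)\in[0,1]$. The proofs of Lemmas~\ref{lem:survival} and~\ref{lem:delete} then apply with $W\ge\zeta$ in place of $W\ge1$ on $\Xd$. Lemma~\ref{lem:lattice} and the upper bound in \S\,\ref{sec:proof_main} involve only subsets of $\Lambda$, on which the two models coincide. The remaining steps use nothing else.
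\end{proof}

\end{document}
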